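\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{problem}{The problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}

\title[Rotation invariant Brauer bases]{Rotation invariant bases of Brauer
diagrams for the orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

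\begin{document}
\begin{abstract}
The invariants of $\Or(n)$ in the $N$-th tensor power of its vector
representation are spanned by the perfect matchings of $N$ points on a circle.
We show that for every $n$, and all but finitely many even $N$, some set of
matchings closed under rotation is a basis. For odd $n$ this set is in
bijection with the vacillating tableaux of empty shape, with rotation
corresponding to promotion.

The proof uses no straightening rule. It combines two estimates for the
supports of linear functionals on the invariant space with an absorption
argument based on matroid intersection.
\end{abstract}
\maketitle

\section{Introduction}

Brauer~\cite{Br} attached an invariant tensor to each perfect matching, both
for the symplectic and for the orthogonal groups, and showed that these tensors
span. If a matching is drawn as a chord diagram, then turning the diagram
permutes the tensor factors cyclically. Once the number of points is large the
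tensors are far from independent, and one would like to select a basis without
losing this symmetry.

For $\Sp(2n)$ there is a very satisfactory way to do so. Rubey and
Westbury~\cite{RW} showed that the matchings without $n+1$ mutually crossing
chords are a basis. Pfannerer, Rubey and Westbury~\cite{PRW} then proved that
Sundaram's bijection carries their rotation to promotion of oscillating
tableaux. They asked for rotation invariant diagram bases for other
representations, and they list the vector representation of the odd orthogonal
groups among the cases in which suitable diagrams are missing.

There has been progress on several sides of this question. Pappe, Pfannerer,
Schilling and Simone~\cite{PPSS} embedded vacillating tableaux into a set of
chord diagrams so that promotion becomes rotation. Lecomte~\cite{Le} related
evacuation of standard tableaux to reversal of vacillating tableaux. Bases
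consisting of matchings are provided by standard monomial theory, see Erickson
and Hunziker~\cite{EH}, but these depend on a linear order of the points.
Rotation invariant web bases were found by Kuperberg~\cite{Ku} in rank two and
by Gaetz, Pechenik, Pfannerer, Striker and Swanson~\cite{GPPSS} for $\SL(4)$.
Bodish, Elias and Rose~\cite{BER} discuss the corresponding open problem in
type~$B$.

In this article we prove that Brauer's own diagrams suffice for every
orthogonal group, with at most finitely many exceptional tensor powers for each
group, see Theorem~\ref{thm:main}. The result is an existence theorem. As we
explain in Remark~\ref{rmk:crossings}, neither of the two natural ways to
straighten by the number of crossings can produce such a basis for $n\ge3$.

The difficulty is that an orbit of diagrams has to be independent of the other
orbits in all eigenspaces of the rotation at once. We are therefore looking for
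a common basis of many matroids, one for each divisor of the number of points.
We find it by the absorption method, familiar from the work of R\"odl,
Ruci\'nski and Szemer\'edi~\cite{RRS} and from Keevash's proof of the existence
of designs~\cite{Ke}. A flexible subspace is set aside, almost all of the basis
is chosen greedily, and the flexible subspace is used to finish.

Section~\ref{sec:background} fixes notation and reviews the known cases, and
Section~\ref{sec:results} states the results. The two estimates on which the
greedy choices rest are established in Section~\ref{sec:supports}, and the
flexible subspace is built in Section~\ref{sec:absorber}.
Section~\ref{sec:proofs} puts these pieces together.

\section{Invariant tensors and chord diagrams}\label{sec:background}

Let $V=\CC^n$ with its standard symmetric form, let $N=2r$, and let
\[
I=(V^{\otimes N})^{\Or(n)},\qquad R=\dim I .
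\]
We index the tensor factors by $\ZZ/N\ZZ$ and write $X$ for the set of perfect
matchings of $\ZZ/N\ZZ$. A matching $M$ gives an element of $I$, also denoted
by $M$, by placing the tensor $\sum_i e_i\otimes e_i$ on each chord. The
rotation $\rho\colon i\mapsto i+1$ generates a cyclic group $G$ of order $N$,
which acts compatibly on $X$ and $I$.

\begin{problem}
Find a subset of $X$ which is stable under $\rho$ and is a basis of $I$.
\end{problem}

\begin{example}[dimensions one and two]
For $n=1$ the matching consisting of all diameters is a solution. Call a set of
mutually crossing chords a \emph{thrackle}. For $n=2$ the unions of two
thrackles are a solution, by the multilinear case of a theorem of
Sullivant~\cite{Su}.
\end{example}

\begin{example}[dimensions three and five]
Here $I$ has rotation invariant bases of noncrossing set partitions and of
webs, respectively, see~\cite{PRW,Ku}. They come from exceptional isomorphisms,
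and their elements are in general not matchings.
\end{example}

From now on $n\ge2$ is fixed. The letter $C$ denotes constants which depend
only on $n$, and `$N$ is large' means large in terms of $n$.

Let $S^\lambda$ be the Specht module and $f^\lambda$ its dimension. We use the
classical decompositions
\begin{equation}\label{eq:decomp}
\CC^X=\bigoplus_{\lambda\vdash r}S^{2\lambda},\qquad
I\cong\bigoplus_{\lambda\vdash r,\ \ell(\lambda)\le n}S^{2\lambda},
\end{equation}
see~\cite[Ch.~VII]{Ma}. Since $X$ spans $I$, a linear functional on $I$ is a
function on $X$. These \emph{functionals} form the sum $\F\subseteq\CC^X$ of
the $S^{2\lambda}$ with $\ell(\lambda)\le n$. The \emph{support} of a subspace
of $\F$ is the set of matchings on which some element of it is nonzero.

\begin{lemma}\label{lem:perm}
The representation $I$ of $G$ is a permutation representation. For odd $n$ it
is the one given by promotion on the vacillating tableaux for $\SO(n)$ of
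length $N$ and empty shape.
\end{lemma}

\begin{proof}
For an irreducible representation of highest weight $\omega$ of a semisimple
group, rotation permutes the dual canonical basis of the invariants in a tensor
power, up to the global sign $(-1)^{\langle\omega,2\varrho^\vee\rangle}$, where
$2\varrho^\vee$ is the sum of the positive coroots. The permutation is
promotion. This is due to Lusztig~\cite[28.2.9]{Lu} and Westbury~\cite{We}.
For the vector representation of $\SO(n)$, $n\ge3$, the sign is $+1$. This
settles the case of odd $n$, where $\Or(n)=\SO(n)\times\{\pm1\}$.

For even $n\ge4$ the Dynkin diagram automorphism acts on $V$ as a reflection in
$\Or(n)$, and it permutes the dual canonical basis. Its orbit sums are a basis
of $I$ permuted by $\rho$. For $n=2$ the same argument applies to the balanced
words in two isotropic vectors.
\end{proof}

We give $I$ the standard Hermitian product and write $P_U$ for the orthogonal
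projection onto a subspace $U$. Let $z(M,M')$ be the number of loops in
$M\cup M'$. The unit vectors $\hat M=n^{-r/2}M$ satisfy
\begin{equation}\label{eq:overlap}
(\hat M,\hat M')=n^{z(M,M')-r}\le n^{-|M\setminus M'|/2},
\end{equation}
because a loop which is not a common chord contains at least two chords of $M$.

For a character $\chi$ of $G$, let $v_\chi$ be the component of $v\in I$ in the
eigenspace of $\chi$. We write $\gen E$ for the $G$-submodule generated by $E$.
A set $E\subseteq X$ is \emph{free modulo} a submodule $U$ if the $N|E|$
vectors $\rho^jM$, for $M\in E$, are independent modulo $U$. Equivalently, the
vectors $M_\chi$ are independent modulo $U$ for each $\chi$. If $U$ is spanned
by matchings, then by Galois conjugation it suffices to check one character of
each order. We fix such characters $\chi_1,\dots,\chi_d$. Here $d$ is the
number of divisors of $N$, so that $d=N^{o(1)}$.

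\section{Results}\label{sec:results}

\begin{thm}\label{thm:main}
For every $n$ there is an $N_0$ such that for all even $N\ge N_0$ the space
$(V^{\otimes N})^{\Or(n)}$ has a basis $B$ which consists of perfect matchings
and is stable under rotation.
\end{thm}

\begin{cor}\label{cor:main}
Let $B$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[(a)]
\item For odd $n\ge3$ there is a bijection from the vacillating tableaux for
$\SO(n)$ of length $N$ and empty shape to $B$ which turns promotion into
rotation.
\item Rotation of $B$ exhibits the cyclic sieving phenomenon with the
polynomial $\sum_Tq^{\operatorname{maj}T}$, the sum being over the standard
Young tableaux with $N$ cells and at most $n$ rows, all of even length.
\end{enumerate}
\end{cor}

The basis and the bijection depend on choices, and we make no claim about
reflections. We do not know whether the hypothesis $N\ge N_0$ can be dropped.

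\begin{rmk}\label{rmk:crossings}
For a divisor $p$ of $N$, the number of elements of a rotation invariant basis
which are fixed by $\rho^p$ is
\begin{equation}\label{eq:trace}
\tr(\rho^p\mid I)=\int_{\Or(n,\mathbb R)}\tr(g^{N/p})^p\,dg\le n^p .
\end{equation}
For $p=1$ the trace is $1$, since $(N)$ is the only hook in~\eqref{eq:decomp}.
Hence $B$ contains the matching of all diameters. For $N\ge2n+2$ this matching
is a combination of matchings with fewer crossings. So $B$ cannot be obtained
by removing crossings whenever possible, as in the symplectic case.

One may instead create crossings, by using a circular term order. Then all
unions of $n$ thrackles are standard monomials, see Sturmfels and
Sullivant~\cite{SS}. But for each odd $k$ between $N/3$ and $N/2$, the matching
with chords $\{2a,2a+k\}$ is a union of three thrackles and is fixed by
$\rho^2$. By~\eqref{eq:trace}, at most $n^2$ of these lie in $B$. So this
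approach fails too, for $n\ge3$ and large $N$.
\end{rmk}

\section{Supports of functionals}\label{sec:supports}

A nonzero functional may vanish on all but an exponentially small proportion of
$X$. We show that its support nevertheless spans a large subspace of $I$. We
then show that a large space of functionals is supported almost everywhere.

\subsection{The support of a single functional}

For a random matching $M$, with any distribution, and an independent copy $M'$,
put $\beta=\EE\,(\hat M,\hat M')^2$. The operator $\Gamma=\EE\,\hat M\hat M^*$
has $\tr\Gamma^2=\beta$. By the Cauchy--Schwarz inequality, every subspace $U$
satisfies
\begin{equation}\label{eq:second}
\EE\,\|P_U\hat M\|^2=\tr(P_U\Gamma)\le\sqrt{\beta\dim U}.
\end{equation}

For a divisor $p$ of $N$, we say that $M$ has \emph{robust period} $p$ if
$\rho^pM=M$ and $|M\setminus\rho^jM|\ge N/6$ for $0<j<p$. In this case, for
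large $N$ and all $\chi$ with $\chi(\rho^p)=1$, the bound~\eqref{eq:overlap}
gives
\begin{equation}\label{eq:robust}
\|\hat M_\chi\|^2\ge\frac{1-Nn^{-N/12}}{p}\ge\frac3{4p}.
\end{equation}

We will build random matchings one chord at a time. Suppose that, when $2a$
points are left, the next chord has a certain property with conditional
probability at most $c/a$, where $c\ge1$. Then the number $Y$ of chords with
this property satisfies
\begin{equation}\label{eq:mgf}
\EE\,x^Y\le\prod_{a=1}^r\Big(1+\frac{cx}a\Big)\le N^{cx}
\qquad\text{for }x\ge1 .
\end{equation}
Given $M'$, exactly $a$ of the possible next chords close a loop with $M'$. In
particular, $\EE\,x^{z(M,M')}\le N^x$ if $M$ is uniformly distributed.

\begin{prop}\label{prop:single}
Let $\varphi\in\F$ be nonzero.
\begin{enumerate}[(a)]
\item The support of $\varphi$ spans a subspace of dimension at least
$n^N/N^{n^4}$. In particular, $R\ge n^N/N^{n^4}$.
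\item If $N$ is large and $U$ is a submodule with $\dim U\le n^N/N^{n^4+3}$,
then some matching in the support of $\varphi$ is free modulo $U$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\kappa_{ij}$ be the contraction of the factors $i$ and $j$. We claim that
for every nonzero invariant $v$ on $N$ points, at least $N^2/(4n^2)$ of the
contractions $\kappa_{ij}v$ are nonzero. At least one is, because the matchings
span $I$, so we may assume $N\ge2n$. On $I$ we have
\[
\sum_{i<j}\kappa_{ij}^*\kappa_{ij}=\sum_{i<j}(i\,j)+\frac{(n-1)N}2,
\]
as one sees by applying both sides to a matching. The sum of all transpositions
acts on $S^\mu$ by the sum of the contents of $\mu$. If $\ell(\mu)\le n$, this
is
\[
\tfrac12\sum_i\mu_i^2-\tfrac12\sum_i(2i-1)\mu_i\ge\frac{N^2}{2n}-\frac{nN}2 .
\]
Thus $\sum\|\kappa_{ij}v\|^2\ge\frac{N(N-n)}{2n}\|v\|^2$. Each summand is at
most $n\|v\|^2$, and the claim follows.

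Now write $\varphi$ as the pairing with an invariant $v$. Choose a chord
$\{i,j\}$ uniformly among those with $\kappa_{ij}v\ne0$, replace $v$ by
$\kappa_{ij}v$, and repeat. This produces a random matching $M$ with
$\varphi(M)\ne0$. When $2a$ points are left, each chord is chosen with
probability at most $n^2/a^2$. By~\eqref{eq:overlap}, and~\eqref{eq:mgf} with
$c=x=n^2$, we obtain $\beta\le N^{n^4}n^{-N}$. Part~(a) follows by
applying~\eqref{eq:second} to the span of the support.

Fix $0<j<N$. Let $Y$ count the chords of $M$ which are diameters or images of
earlier chords under $\rho^{\pm j}$. At most $3a$ chords of this kind are
available when $2a$ points are left, so $\EE\,2^Y\le N^{6n^2}$. Since
$|M\cap\rho^jM|\le2Y$, the matching $M$ has robust period $N$ with probability
$1-o(1)$. If it has robust period $N$ and $M_\chi\in U$ for some $\chi$, then
$\|P_U\hat M\|^2\ge3/(4N)$ by~\eqref{eq:robust}. By~\eqref{eq:second} and
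Markov's inequality this has probability $O(N^{-1/2})$, which proves~(b).
\end{proof}

\subsection{The support of a large space of functionals}

Put $\delta=1/50$ and $\eta=\exp(-N^\delta)$. Densities, expectations and norms
of functions on $X$ now refer to the uniform probability measure.

\begin{prop}\label{prop:large}
For large $N$, the support of a subspace of $\F$ of dimension at least $\eta R$
has density at least $1-N^{-\delta}$. Equivalently, a subset of $X$ of density
greater than $N^{-\delta}$ spans a subspace of codimension less than $\eta R$.
\end{prop}

Let $\Pi$ be the orthogonal projection of $\CC^X$ onto $\F$. For a real
function $f$ on $X$, let $T(f)$ be the self-adjoint operator
$\varphi\mapsto\Pi(f\varphi)$ on $\F$. We will show that $T(f)$ has very few
large eigenvalues if $f$ has mean zero.

A function has \emph{level} $j$ if it lies in the sum of the $S^{2\nu}$ with
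$\nu_1=r-j$. We put $m=\lceil N^{1/40}\rceil$ and treat the levels above $m$
and the levels up to $m$ separately. In the rest of this section $N$ is large.

\begin{lemma}\label{lem:high}
If $f$ is a sum of functions of levels greater than $m$, then
$\tr T(f)^2\le N^C2^{-m/2}R\,\|f\|^2$.
\end{lemma}

\begin{proof}
The kernel of $\Pi$ is
$k(M,M')=\sum_{\ell(\lambda)\le n}f^{2\lambda}\omega^\lambda_\tau$. Here
$\omega^\lambda$ is the zonal spherical function, and $\tau\vdash r$ lists the
half-lengths of the loops of $M\cup M'$. We first bound this kernel.
By~\cite[VII.2]{Ma},
\[
p_\tau=\frac1{(2r-1)!!}\sum_\lambda
f^{2\lambda}\omega^\lambda_\tau\,c_\lambda P_\lambda,\qquad
c_\lambda=\prod_{s\in\lambda}\big(2a(s)+l(s)+1\big),
\]
where $P_\lambda$ is the monic Jack polynomial with parameter $2$, and $a(s)$
and $l(s)$ are the arm and leg lengths. In $n$ variables, the $P_\lambda$ with
$\ell(\lambda)\le n$ are orthogonal on the unit torus for the weight
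$|\Delta|$, where $\Delta$ is the Vandermonde determinant~\cite[VI.10]{Ma}. As
$P_\lambda\Delta$ has a coefficient equal to $1$, we have
$\int|P_\lambda\Delta|\ge1$. Hence $\|P_\lambda\|\,\|1\|\ge1$ in the weighted
norm. Since $|p_\tau|\le n^{\ell(\tau)}$ on the torus, the coefficient of
$P_\lambda$ in $p_\tau$ has absolute value at most
$n^{\ell(\tau)}\|1\|/\|P_\lambda\|\le Cn^{\ell(\tau)}$. Moreover,
\[
\frac{(2r-1)!!}{c_\lambda}\le\frac{(2r-1)!!}{\prod_i(2\lambda_i-1)!!}
\le(N+1)^n\binom r{\lambda_1,\dots,\lambda_n}\le(N+1)^nn^r .
\]
Summing over $\lambda$ gives $|k(M,M')|\le N^Cn^{r+z(M,M')}$.
By~\eqref{eq:mgf} and Proposition~\ref{prop:single}(a), it follows that
$\EE\,k(M,M')^4\le N^CR^2$ for independent uniform $M$ and $M'$.

The integral operator with kernel $k^2$ commutes with $\fS_N$. It therefore
acts on $S^{2\nu}$ by a scalar $\theta_\nu$, and
$\sum_\nu f^{2\nu}\theta_\nu^2=\EE\,k^4$. Since
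$\tr T(f)^2=\EE\,f(M)f(M')k(M,M')^2$, it remains to see that $f^{2\nu}\ge2^m$
when $\nu_1<r-m$. If $\nu_1\ge m$, then $2\nu$ contains a shape with $2m$ cells
in the first row and $2m$ cells below it. If $\nu_1<m$, then $2\nu$ contains
$(2^{2m})$. Either shape has at least as many standard tableaux as there are
Dyck words of length $4m$, and so at least $2^m$.
\end{proof}

For a tuple $\mathbf i=(i_1,\dots,i_{2j})$ of distinct points, let
$1_{\mathbf i}$ be the indicator function of the matchings containing the
chords $\{i_1,i_2\},\dots,\{i_{2j-1},i_{2j}\}$. We put $1_{\mathbf i}=0$ if
$\mathbf i$ has a repeated entry.

\begin{lemma}\label{lem:chords}
For $1\le j\le m$ we have
$\tr T(1_{\mathbf i})^{2m}\le2R\,(2n^2/N)^{2jm}$.
\end{lemma}

\begin{proof}
In this proof we use the counting measure. Consider first a unit vector
$g\in\CC^X$ which is supported on the matchings containing a fixed chord, and
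which lies in $S^{2\mu}$ as a function of the other chords. Suppose that
$\ell(\mu)=n$. By the branching rule, $g$ has components only in those
$S^{2\lambda}$ for which $\lambda$ arises from $\mu$ by adding a cell to some
row $i\le n+1$. Let $\pi_i$ be the squared norm of this component.

The sum of all transpositions acts on this component by
$\gamma+1+2(2\mu_i-i+1)$, where $\gamma$ is the content sum of $2\mu$. On the
other hand, its expectation in $g$ is $\gamma+1$. Indeed, exchanging the two
ends of the chord fixes $g$, and a transposition moving just one end sends $g$
to a function with disjoint support. Hence $\sum_i\pi_i(2\mu_i-i+1+n)=n$, and
therefore
\[
\|\Pi g\|^2=\sum_{i\le n}\pi_i\le\frac n{2\mu_n+1}.
\]

Now $T(1_{\mathbf i})$ has the same nonzero eigenvalues as
$1_{\mathbf i}\Pi1_{\mathbf i}$. The latter acts on the functions on the
matchings of the other $N-2j$ points, and it is a scalar $t_\mu\in[0,1]$ on
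each $S^{2\mu}$. Adjoin the $j$ chords one at a time. Rows never become
shorter, so components with more than $n$ rows may be discarded at each step.
We obtain $t_\mu=0$ if $\ell(\mu)>n$, and $t_\mu\le(n/(2\mu_n+1))^j$ if
$\ell(\mu)=n$.

The shapes with $2\mu_n\ge N/(2n)$ thus contribute at most
$R\,(2n^2/N)^{2jm}$ to the trace. The standard tableaux of the remaining shapes
$2\mu$ with at most $n$ rows give distinct words in $\{1,\dots,n\}^{N-2j}$ in
which the letter $n$ occurs fewer than $N/(2n)$ times. By Chernoff's bound
there are at most $n^Ne^{-N/C}$ such words. This is smaller than the first
contribution, because $jm\log N=o(N)$.
\end{proof}

The next lemma is an estimate of hypercontractive type, which we prove by the
usual expansion of a moment over set partitions.

\begin{lemma}\label{lem:low}
If $f$ is a sum of functions of levels $1,\dots,m$, then
$\tr T(f)^{2m}\le R\,(N^{-1/4}\|f\|)^{2m}$.
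\end{lemma}

\begin{proof}
Fix $1\le j\le m$. Call a real function $a$ on $(\ZZ/N\ZZ)^{2j}$
\emph{harmonic} if it vanishes on tuples with a repeated entry and its sum over
any one argument is zero. Put $|a|^2=\sum a(\mathbf i)^2$.

Let $F$ be a function of $q$ such tuples which depends only on the pattern of
equalities among their $K=2jq$ entries. By M\"obius inversion,
$F=\sum_\pi c_\pi\delta_\pi$. Here $\pi$ runs over the set partitions of the
$K$ positions, $\delta_\pi$ indicates that the entries are constant on the
blocks of $\pi$, and $\sum|c_\pi|\le K^{2K}\max|F|$. For harmonic $a$, the sum
\[
\sum_{\mathbf i_1,\dots,\mathbf i_q}
a(\mathbf i_1)\cdots a(\mathbf i_q)\,\delta_\pi
\]
vanishes if $\pi$ has a singleton, or a block with two positions from the same
tuple. Otherwise each summation variable occurs in at least two factors, and
repeated use of the Cauchy--Schwarz inequality bounds its absolute value by
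$|a|^q$.

We first apply this with $q=2$. Let $a$ be harmonic and invariant under the
hyperoctahedral group $\fH_j\subseteq\fS_{2j}$, and put
$f_a=\sum a(\mathbf i)1_{\mathbf i}$. We claim that
\begin{equation}\label{eq:norm}
|a|^2\le N^j\|f_a\|^2 .
\end{equation}
Take $F=\EE\,1_{\mathbf i}1_{\mathbf i'}$. Only the partitions $\pi$ which are
bijections between the positions of the two tuples contribute. Let
$b_t=1/((N-1)(N-3)\cdots(N-2t+1))$ be the probability of containing $t$ given
disjoint chords. If $\pi$ takes exactly $s$ of the $j$ pairs to pairs, then
M\"obius inversion gives
\[
c_\pi=c(s):=\sum_t\binom st b_{2j-t}.
\]
We have $c(j)\ge b_j\ge N^{-j}$, and a termwise comparison shows that
$c(j-u)\le(2/N)^uc(j)$. Each of the $|\fH_j|$ bijections with $s=j$ contributes
$c(j)|a|^2$. The number of bijections with $s=j-u$ is at most
$|\fH_j|\binom ju(2u-1)!!\le|\fH_j|(2j)^u$. Hence
\[
\|f_a\|^2\ge|\fH_j|\,c(j)\,|a|^2\Big(1-\sum_{u\ge1}(4j/N)^u\Big),
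\]
which gives~\eqref{eq:norm}.

By Young's rule, the $\fH_j$-invariant functions on tuples of distinct points
contain $S^{(N-2j,2\tau)}$ for every $\tau\vdash j$. These submodules consist
of harmonic functions, because all shapes occurring for $(2j-1)$-tuples have a
longer first row. By~\eqref{eq:norm} the equivariant map $a\mapsto f_a$ is
injective on them. So the level $j$ part $f_j$ of $f$ has the form $f_a$, with
$|a|\le N^{j/2}\|f\|$.

Next take $q=2m$ and
$F=\tr\big(T(1_{\mathbf i_1})\cdots T(1_{\mathbf i_{2m}})\big)$. By H\"older's
inequality, $|F|$ obeys the bound of Lemma~\ref{lem:chords}. With
$K=4jm\le16N^{1/20}$ we find
\[
\big(R^{-1}\tr T(f_j)^{2m}\big)^{1/2m}
\le2K^{4j}\Big(\frac{2n^2}N\Big)^jN^{j/2}\|f\|
\le(CN^{-3/10})^j\|f\|.
\]
The triangle inequality for the Schatten norm completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Suppose that $\Phi\subseteq\F$ vanishes on a set $Y$ of density
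$y>N^{-\delta}$. Put $f=1_Y-y$, so that $\|f\|\le1$ and $T(f)$ acts on $\Phi$
as $-y$. Write $f=f'+f''$, with $f'$ as in Lemma~\ref{lem:low} and $f''$ as in
Lemma~\ref{lem:high}. No nonzero element of $\Phi$ can be orthogonal to all
eigenvectors of $T(f')$ and $T(f'')$ whose eigenvalues have absolute value at
least $y/2$. Counting these eigenvalues gives
\[
\dim\Phi\le R\,(2N^{\delta-1/4})^{2m}+4N^{C+2\delta}2^{-m/2}R<\eta R.\qedhere
\]
\end{proof}

Since $(d+1)N^{-\delta}<1$ for large $N$, we obtain the following.

\begin{cor}\label{cor:common}
For large $N$, the supports of any $d+1$ subspaces of $\F$, each of dimension
at least $\eta R$, have a matching in common.
\end{cor}

\section{An absorbing subspace}\label{sec:absorber}

\subsection{Common bases for many quotients}

We use Edmonds' matroid intersection theorem~\cite{Ed}. For two matroids on the
same ground set, it says that the largest size of a common independent set is
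the minimum of $\rk_1(Z)+\rk_2(Z')$ over all partitions $Z\sqcup Z'$ of the
ground set. There is no such formula for three or more matroids. The next lemma
gets around this by tensoring with a small auxiliary space.

Let $W$ be a vector space of dimension $w$. Call a finite spanning family
$\mathcal Y$ of $W$ \emph{well connected} if the two parts of every partition of
$\mathcal Y$ can be named $Z$ and $Z'$ so that
\begin{equation}\label{eq:connected}
\rk Z\ge2(w-\rk Z').
\end{equation}
Let $A=\CC^{d+1}\otimes\CC^2$, with basis $g_i\otimes e_l$ for $0\le i\le d$
and $l=1,2$. Let $A'\subset A$ be spanned by all basis vectors except
$g_0\otimes e_1$. A vector of $A$ is \emph{small} if its coordinates lie in
$\{0,1,\dots,d\}$.

\begin{lemma}\label{lem:absorb}
Let $\mathcal Y$ be well connected. Let $\pi_1,\dots,\pi_d$ be linear
surjections from $A\otimes W$ onto spaces of equal dimension, each injective on
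$A'\otimes W$. Then there is a family of vectors $a\otimes y$, with $a$ small
and $y\in\mathcal Y$, which every $\pi_i$ maps to a basis.
\end{lemma}

\begin{proof}
Let the common dimension be $\dim(A'\otimes W)+k$. For each $i$ choose $k$
elements $S_i\subseteq\mathcal Y$ such that, with $U_i=e_1\otimes\spn S_i$, the
map $\pi_i$ is an isomorphism on $(A'\otimes W)\oplus(g_0\otimes U_i)$.

Consider the family of vectors $e\otimes y$ in $\CC^2\otimes W$, for
$y\in\mathcal Y$ and $e\in\{e_1,e_2,e_1+e_2\}$. We claim that it contains a
subfamily $F_i$ which is a basis both modulo $U_1$ and modulo $U_i$. Given a
partition of the family into two parts, assign each $y$ to the part which
contains at least two of its three vectors. This gives a partition
$Z\sqcup Z'$ of $\mathcal Y$, named as in~\eqref{eq:connected}. The spans of
the two parts contain $\CC^2\otimes\spn Z$ and $\CC^2\otimes\spn Z'$. Modulo
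either $U_1$ or $U_i$, the first has rank at least $\rk Z$ and the second has
rank at least $2\rk Z'-k$. These add up to at least $2w-k$, and Edmonds'
theorem proves the claim.

Thus $B_i=F_i\cup(e_1\otimes S_i)$ is a basis of $\CC^2\otimes W$, and the
projection $Q_i$ onto $U_i$ along $\spn F_i$ maps $U_1$ isomorphically to
$U_i$. With indeterminates $t_{i,b}$, consider the vectors
\begin{align*}
&(g_i+t_{i,b}\,g_0)\otimes b&&\text{for }1\le i\le d\text{ and }b\in B_i,\\
&g_0\otimes e_2\otimes y&&\text{for $y$ in a basis of $W$ taken from
$\mathcal Y$},\\
&(g_1+\dots+g_d)\otimes e_1\otimes y&&\text{for }y\in S_1 .
\end{align*}
There are $\dim(A'\otimes W)+k$ of them. Let $D_i$ be the determinant of their
images under $\pi_i$. It has degree at most one in each indeterminate.

To see that $D_i\ne0$, put $t_{i,b}=t$ for $b\in e_1\otimes S_i$ and set all
other indeterminates to zero. By subtracting vectors of the first kind, we turn
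those of the third kind into $-t\,g_0\otimes Q_i(e_1\otimes y)$. So the
coefficient of $t^k$ in $D_i$ is the determinant of the image of a basis of
$(A'\otimes W)\oplus(g_0\otimes U_i)$, which is nonzero.

The product $D_1\cdots D_d$ is therefore a nonzero polynomial of degree at most
$d$ in each indeterminate. It does not vanish at some point with coordinates in
$\{0,\dots,d\}$, and this point gives the required family.
\end{proof}

\subsection{Realisation by matchings}

Put $b=\lceil\log^2N\rceil$. The \emph{length} of a chord is the circular
distance between its ends.

\begin{prop}\label{prop:absorber}
For large $N$ there are subspaces
$\Omega_0\subseteq\Omega_1\subseteq\Omega$ of $I$, each spanned by matchings,
with the following properties.
\begin{enumerate}[(a)]
\item The matchings spanning $\Omega$ all contain a fixed set $D$ of $b$
chords, which have distinct lengths and are not diameters.
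\item The sum of the $N$ spaces $\rho^j\Omega$ is direct, and
$\|P_{\gen\Omega}v\|^2\le2\sum_j\|P_{\rho^j\Omega}v\|^2$ for all $v\in I$.
\item $w:=\dim\Omega/\Omega_1\ge R\exp(-N^{\delta/2})$.
\item Given $d$ linear surjections from $\Omega/\Omega_0$ onto spaces of equal
dimension, each injective on $\Omega_1/\Omega_0$, there is a set of matchings
in $\Omega$ which each of them maps to a basis.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{The space $\Omega$.}
Let $L=\lfloor N/(40b^3)\rfloor$ and mark the points $x_a=L(a+4ba^2)$, for
$1\le a\le2b$. They lie between $0$ and $N/2$ and are at least $L$ apart. The
differences $x_a-x_{a'}$ with $a\ne a'$ are distinct modulo $N$. Let $D$ be any
perfect matching of the marked points.

Cut the unmarked points, in their natural order, into consecutive runs. The
first $q=2(d+1)^2$ runs are \emph{short} and have $2n+2$ points each. The
others are \emph{long} and have an even number of points between $L/4$ and
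$L/2$. The number $t$ of long runs is $O(b^3)$. Let $\Omega$ be spanned by the
matchings which contain $D$ and match each run within itself. Then (a) holds,
and $\Omega$ is isomorphic to the tensor product of the invariant spaces of the
runs.

\textbf{Its rotations.}
Let $0<j<N$. At most one of the points $x_a+j$ is marked, and no two of them
lie in the same run. So $b-1$ chords of $\rho^jD$ have their ends in $2b-2$
different runs. A unit vector $v\in\Omega$ is invariant under a separate copy
of $\Or(n)$ on each run. By Schur's lemma, the partial trace of $vv^*$ onto
these $2b-2$ factors is $n^{-(2b-2)}$ times the identity. The projection of $v$
onto the tensors carrying those $b-1$ chords therefore has norm $n^{1-b}$.
Hence $|(v,v')|\le n^{1-b}<1/(2N)$ for all unit vectors $v'\in\rho^j\Omega$. It
follows that $\|\sum v_j\|^2\ge\frac12\sum\|v_j\|^2$ whenever
$v_j\in\rho^j\Omega$, and this implies~(b).

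\textbf{The long runs.}
Let $W$ be the tensor product of the invariant spaces of the long runs, and let
$\mathcal Y$ be the family of products of their matchings. Since
$b,q,t=N^{o(1)}$, Proposition~\ref{prop:single}(a) gives
$w:=\dim W\ge R\exp(-N^{\delta/2})$. We show that $\mathcal Y$ is well
connected.

If $u_1,u_2,\dots$ are independent, then the rank of
$\bigcup_i(u_i\otimes Y_i)$ is the sum of the ranks of the $Y_i$. This lets us
apply the results of Section~\ref{sec:supports} one factor at a time. First, by
Proposition~\ref{prop:single}(a), the support of a nonzero functional on $W$
has rank at least $wN^{-n^4t}$. Second, if a subset of a product of two sets
has density greater than $\alpha+\alpha'$, then the fibres of density greater
than $\alpha'$ lie over a set of density greater than $\alpha$. So by
Proposition~\ref{prop:large} and induction, a subfamily of $\mathcal Y$ of
density greater than $t(L/4)^{-\delta}$ spans a subspace of codimension at most
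$wt\exp(-(L/4)^\delta)$.

Given a partition of $\mathcal Y$, let $Z'$ be a part of density at least
$1/2$. If $Z'$ spans $W$, then~\eqref{eq:connected} is trivial. Otherwise $Z$
contains the support of a nonzero functional, and
\[
\rk Z\ge wN^{-n^4t}\ge2wt\exp\big(-(L/4)^\delta\big)\ge2(w-\rk Z').
\]

\textbf{The short runs.}
We take a sequence of quotients, always by subspaces spanned by images of
matchings. The matchings of $2n+2$ points are linearly dependent,
by~\eqref{eq:decomp}, and no two are proportional. Choose a minimal dependent
set $u_1,\dots,u_s$, so that $s\ge3$. Extend $u_1,\dots,u_{s-1}$ to a basis of
matchings, and divide by all its members other than $u_1$ and $u_2$. The
quotient is a plane in which $u_1$, $u_2$ and $u_s$ are pairwise independent.
We identify it with the span of $1$ and a variable $y$, in such a way that
these three vectors are nonzero multiples of $1$, $y$ and $1+y$.

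The tensor product of the $q$ planes is the space of multilinear polynomials in
$q$ variables. Up to nonzero scalars, all monomials and all products
$\prod_{i\in J}(1+y_i)$ are images of matchings. Divide by the monomials of
degree different from one. This leaves $\CC^q$, in which every nonzero vector
with entries $0$ and $1$ is proportional to the image of a matching. Finally,
split the variables into $2(d+1)$ groups $y_0,\dots,y_d$, and in each group
divide by $y_0+y_1,\dots,y_0+y_d$. This makes $y_1,\dots,y_d$ equal. The result
is a copy of $A$ in which every nonzero small vector is proportional to the
image of a matching.

We have obtained a surjection $\Omega\to A\otimes W$ whose kernel $\Omega_0$ is
spanned by matchings. The preimage $\Omega_1$ of $A'\otimes W$ is then spanned
by matchings too. Now (c) holds, and (d) is Lemma~\ref{lem:absorb}.
\end{proof}

\section{Proofs}\label{sec:proofs}

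We choose the basis in three stages, with $N$ large and $\Omega$ as in
Proposition~\ref{prop:absorber}. The numbers of orbits of each size less than
$N$ are dictated by the character of $I$, and we select these orbits first,
independently of $\gen\Omega$. Next we add orbits of size $N$ which stay
independent of $\gen{\Omega_1}$, until everything is spanned modulo
$\gen\Omega$. Proposition~\ref{prop:absorber}(d) then supplies the missing
orbits.

\subsection{Matchings with rotational symmetry}

By Lemma~\ref{lem:perm}, $I$ is the permutation representation of a $G$-set.
Let $o_p$ be its number of orbits of size $p$. By Remark~\ref{rmk:crossings} we
have $o_1=1$ and $po_p\le n^p$.

\begin{lemma}\label{lem:short}
There is a rotation invariant set $B_0\subseteq X$ which is linearly
independent modulo $\gen\Omega$ and consists of $o_p$ orbits of size $p$ for
each divisor $p<N$ of $N$.
\end{lemma}

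\begin{proof}
Call a matching $M$ \emph{distant} if it shares at most one chord with each
$\rho^jD$. In this case $M\cup\rho^jD$ has $z\le(b+1)/2$ closed loops, and the
projection of $\hat M$ onto the tensors carrying $\rho^jD$ has norm $n^{z-b}$.
By Proposition~\ref{prop:absorber}(b),
\begin{equation}\label{eq:distant}
\|P_{\gen\Omega}\hat M\|^2\le2Nn^{1-b}\le\frac1{4N}.
\end{equation}

We choose the orbits in order of increasing size. For $p=1$ we take the
matching of all diameters, which is distant. Now let $2\le p<N$, and suppose
that another orbit of size $p$ is needed. The span $U$ of the orbits chosen so
far has dimension at most $2n^p$.

Put $h=N/p$ and $s=\lfloor p/2\rfloor$, so that $hs\ge N/3$. A \emph{bundle} is
an orbit under $\rho^p$ of a chord joining two different residue classes modulo
$p$. It consists of $h$ chords. We define a random matching $M$ fixed by
$\rho^p$ as follows. If $p$ is odd, then $h$ is even, and we match the class of
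$0$ by diameters. We pair the remaining $2s$ classes uniformly at random, and
for each pair we choose one of the $h$ bundles uniformly. Any $t$ distinct
bundles all occur in $M$ with probability at most
\begin{equation}\label{eq:bundles}
\frac1{h^t\,s(s-1)\cdots(s-t+1)}\le\Big(\frac9N\Big)^t
\end{equation}
if $t\le s$, and with probability zero otherwise. We make three estimates, all
uniform in $p$.

First, $M$ is distant with probability $1-o(1)$. Indeed, two chords of
$\rho^jD$ in $M$ would lie in different bundles, so the probability of failure
is at most $Nb^2(9/N)^2$.

Second, $M$ has robust period $p$ with probability $1-o(1)$. Otherwise, for
some $0<j<p$, at least $s/2$ of the bundles $O\subseteq M$ satisfy
$\rho^{-j}O\subseteq M$. Among them we find $t=\lceil s/6\rceil$ for which the
sets $\{O,\rho^{-j}O\}$ are pairwise disjoint. There are at most $pN$ bundles.
A bundle fixed by $\rho^j$ consists of diameters, so there are at most $p$ of
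those. By~\eqref{eq:bundles} and $p\le18t$, the probability of failure is at
most
\[
\frac p{t!}\Big(pN\frac{81}{N^2}+p\frac9N\Big)^t
\le18t\Big(\frac CN\Big)^t=o(1).
\]

Third, the quantity $\beta$ of~\eqref{eq:second} satisfies
$p^2n^p\beta=o(1)$. If $h=2$, then $z(M,M')\le2z'+1$, where $z'$ counts the
loops formed by the two pairings of the classes. So $\beta\le N^Cn^{-N}$
by~\eqref{eq:mgf}, while $p=N/2$. If $h\ge3$, we sum over the set of common
bundles and use~\eqref{eq:overlap} and~\eqref{eq:bundles}:
\[
n^p\beta\le n^{2s+1}\sum_t\binom st\Big(\frac9N\Big)^tn^{-h(s-t)}
=n\Big(\frac{9n^2}N+n^{2-h}\Big)^s .
\]
The expression in the last parentheses is at most $2/3$, which suffices for
$p\ge\sqrt N$. For $p<\sqrt N$ it is at most $C/N$, which suffices as well.

Let $U'$ be the orthogonal complement of $\gen\Omega$ in $\gen\Omega+U$.
By~\eqref{eq:second} and the third estimate, $\|P_{U'}\hat M\|^2<1/(2p)$ with
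probability $1-o(1)$. Choose $M$ with this property which is distant and has
robust period $p$. By~\eqref{eq:distant}, the projection of $\hat M$ onto
$\gen\Omega+U$ has squared norm less than $3/(4p)$. By~\eqref{eq:robust}, none
of the $p$ vectors $M_\chi$ with $\chi(\rho^p)=1$ lies in $\gen\Omega+U$. So
the orbit of $M$ consists of $p$ vectors which are independent modulo this
submodule.
\end{proof}

\subsection{Spanning modulo the absorbing subspace}

Put
\[
I_1=\gen{B_0}\oplus\gen{\Omega_1},\qquad I_2=\gen{B_0}\oplus\gen\Omega .
\]
By the choice of the numbers $o_p$, the quotient $I/\gen{B_0}$ is a free
$\CC G$-module. Hence so are $I/I_1$ and $I/I_2$, and their ranks differ
by~$w$.

The proof of the next lemma allows a new element to displace a few old ones.
This device is in the spirit of Haxell's alternating trees~\cite{Ha}.

\begin{lemma}\label{lem:span}
There is a set $E\subseteq X$ which is free modulo $I_1$ and satisfies
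$I_2+\gen E=I$.
\end{lemma}

\begin{proof}
For a submodule $U$, let $\F_i(U)$ be the space of functionals which vanish on
$U$ and factor through $v\mapsto v_{\chi_i}$. Its support is the set of $M$
with $M_{\chi_i}\notin U$.

We begin with a maximal set $E$ which is free modulo $I_2$. The $d$ spaces
$\F_i(I_2+\gen E)$ have the same dimension, and by maximality their supports
have no common element. By Corollary~\ref{cor:common}, the \emph{defect}
\[
\sum_{i=1}^d\dim\F_i(I_2+\gen E)
\]
is less than $d\eta R$. We now modify $E$, keeping it free modulo $I_1$, until
the defect is zero. We keep track of a subset $E'\subseteq E$ of
\emph{protected} elements, initially empty, and of the set $E^*$ of all
matchings which have ever been in $E$. Let $\Psi$ be the space of functionals
vanishing on every matching that is free modulo $I_1+\gen{E^*}$. As $E^*$
grows, so does $\Psi$.

While the defect is positive, take a nonzero $\varphi$ in some
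$\F_i(I_2+\gen E)$ and perform one of the following steps.
\begin{enumerate}[(1)]
\item If $\varphi\notin\Psi$, there is a matching $M$ with $\varphi(M)\ne0$
which is free modulo $I_1+\gen{E^*}$. Add it to $E$.
\item If $\varphi\in\Psi$, choose $M$ with $\varphi(M)\ne0$ which is free
modulo $I_1+\gen{E'}$, and add it to $E$ and $E'$. For each of the $d$
characters this creates at most one linear relation modulo $I_1$, and such a
relation involves an unprotected element. Restore freeness by deleting at most
$d$ unprotected elements from $E$.
\end{enumerate}

Suppose that at most $w/2$ steps have been made. Then each
$\F_i(I_1+\gen{E^*})$ has dimension at least $w/2\ge\eta R$. The supports of
these $d$ spaces and of $\Psi$ have no common element, so $\dim\Psi<\eta R$ by
Corollary~\ref{cor:common}. A functional used in step~(2) vanishes on all
earlier protected elements, but not on the new one. These functionals are
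therefore independent elements of $\Psi$, and $|E'|<\eta R$. In particular,
\[
\dim(I_1+\gen{E'})\le2n^{N/2}+Nn^{N-2b}+N\eta R\le n^N/N^{n^4+3},
\]
so Proposition~\ref{prop:single}(b) provides the matching required in step~(2).

Adding $M$ lowers the defect by at least one, and the deletions in step~(2)
raise it by at most $d^2$. The number of steps made so far is thus at most
$(d+d^2)\eta R$. By Proposition~\ref{prop:absorber}(c) this is less than
$w/2-1$. Hence the process stops before $w/2$ steps have been made, and it can
only stop with defect zero.
\end{proof}

\subsection{Completing the basis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B_0$ and $E$ be as in Lemmas~\ref{lem:short} and~\ref{lem:span}, and put
\[
Q=I\big/\big(\gen{B_0}\oplus\gen{\Omega_0}\oplus\gen E\big).
\]
This is a free $\CC G$-module, so its eigenspaces $Q_{\chi_i}$ have equal
dimension. The maps $\Omega/\Omega_0\to Q_{\chi_i}$ induced by
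$v\mapsto v_{\chi_i}$ are surjective, because $I_2+\gen E=I$. They are
injective on $\Omega_1/\Omega_0$, because the sum of $\gen{B_0}$, $\gen E$ and
the spaces $\rho^j\Omega_1$ is direct. By Proposition~\ref{prop:absorber}(d)
there is a set $F$ of matchings which each of these maps takes to a basis. The
rotations of the elements of $F$ are then a basis of $Q$.

Let $F_0$ be a basis of $\Omega_0$ consisting of matchings. Then
\[
B=B_0\cup\bigcup_{j=0}^{N-1}\rho^j(F_0\cup E\cup F)
\]
is a rotation invariant basis of $I$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A finite set with an action of a cyclic group is determined up to isomorphism
by its permutation character. So (a) follows from Lemma~\ref{lem:perm}.
By~\eqref{eq:decomp}, the polynomial in~(b) is the fake degree polynomial of
the $\fS_N$-module $I$. By Springer's theorem on regular
elements~\cite{Sp}, its value at $e^{2\pi ij/N}$ is the trace of $\rho^j$ on
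$I$. This trace is the number of elements of $B$ fixed by $\rho^j$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BER} E.~Bodish, B.~Elias and D.~E.~V.~Rose, \emph{Type $B$ webs},
arXiv:2607.13252.
\bibitem{Br} R.~Brauer, \emph{On algebras which are connected with the
semisimple continuous groups}, Ann. of Math. \textbf{38} (1937), 857--872.
\bibitem{Ed} J.~Edmonds, \emph{Submodular functions, matroids, and certain
polyhedra}, in: Combinatorial Structures and their Applications, Gordon and
Breach, 1970, 69--87.
\bibitem{EH} W.~Q.~Erickson and M.~Hunziker, \emph{Tensor invariants for
classical groups revisited}, arXiv:2401.17496.
\bibitem{GPPSS} C.~Gaetz, O.~Pechenik, S.~Pfannerer, J.~Striker and
J.~P.~Swanson, \emph{Rotation-invariant web bases from hourglass plabic
graphs}, arXiv:2306.12501.
\bibitem{Ha} P.~E.~Haxell, \emph{A condition for matchability in hypergraphs},
Graphs Combin. \textbf{11} (1995), 245--248.
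\bibitem{Ke} P.~Keevash, \emph{The existence of designs}, arXiv:1401.3665.
\bibitem{Ku} G.~Kuperberg, \emph{Spiders for rank $2$ Lie algebras}, Comm.
Math. Phys. \textbf{180} (1996), 109--151.
\bibitem{Le} G.~Lecomte, \emph{Vacillating tableaux, evacuation and reversal:
a proof of Rubey's conjecture}, arXiv:2612.17598.
\bibitem{Lu} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser,
1993.
\bibitem{Ma} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials},
second edition, Oxford University Press, 1995.
\bibitem{PPSS} J.~Pappe, S.~Pfannerer, A.~Schilling and M.~C.~Simone,
\emph{Promotion and growth diagrams for fans of Dyck paths and vacillating
tableaux}, J. Algebra \textbf{655} (2024), 794--842.
\bibitem{PRW} S.~Pfannerer, M.~Rubey and B.~Westbury, \emph{Promotion on
oscillating and alternating tableaux and rotation of matchings and
permutations}, Algebr. Comb. \textbf{3} (2020), 107--141.
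\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, \emph{A Dirac-type
theorem for $3$-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15}
(2006), 229--251.
\bibitem{RW} M.~Rubey and B.~W.~Westbury, \emph{Combinatorics of symplectic
invariant tensors}, DMTCS Proc. FPSAC'15 (2015), 285--296.
\bibitem{Sp} T.~A.~Springer, \emph{Regular elements of finite reflection
groups}, Invent. Math. \textbf{25} (1974), 159--198.
\bibitem{SS} B.~Sturmfels and S.~Sullivant, \emph{Combinatorial secant
varieties}, Pure Appl. Math. Q. \textbf{2} (2006), 867--891.
\bibitem{Su} S.~Sullivant, \emph{A Gr\"obner basis for the secant ideal of the
second hypersimplex}, arXiv:0804.2897.
\bibitem{We} B.~W.~Westbury, \emph{Invariant tensors and the cyclic sieving
phenomenon}, Electron. J. Combin. \textbf{23} (2016), Paper 4.25.
\end{thebibliography}
\end{document}
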